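\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem,hyperref}

\newcommand{\tin}{\mathsf{tree}\textnormal{-}\alpha}
\newcommand{\II}{\mathcal{I}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Las}{\mathrm{Las}}
\newcommand{\STAB}{\mathrm{STAB}}
\newcommand{\MWIS}{\textsc{Max Weight Independent Set}}
\newcommand{\MWIP}{\textsc{Max Weight Independent Packing}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\title{Independent sets and tree-independence number,\\ with and without a decomposition}
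\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dallard, Milani\v{c}, and \v{S}torgel proved that \MWIS{} is solvable in time $\OO(n^{k+1}|V(T)|)$ if the graph comes with a tree decomposition, on a tree $T$, whose bags have independence number at most $k$. They deduced a similar bound for independent packings. We strengthen these results in three ways.

First, we lower the running time to $n^{k+\delta_k+o(1)}$, where $\delta_k<0.372$ and $\delta_k\to0$ as $k\to\infty$. Under the Strong Exponential Time Hypothesis the exponent cannot go below $k$. For $k=2$ and $k=3$, any improvement would speed up the detection of triangles or of $4$-cliques.

Second, we give a local search algorithm that neither receives nor computes a decomposition. It runs in randomized time $n^{2.69k+\OO(1)}$, whereas the published route through an approximate decomposition has exponent at least $8k$.

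Third, we show that level $k$ of the Lasserre hierarchy is exact on graphs of tree-independence number at most $k$. One more level suffices when the bags may also contain arbitrarily large perfect graphs. This gives one polynomial-time algorithm, again without a decomposition, for a common generalization of perfect graphs and graphs of bounded tree-independence number.
\end{abstract}

\section{Introduction}

\subsection{Tree-independence number}

The \emph{independence number} of a tree decomposition of a graph $G$ is the largest size of an independent set of $G$ contained in one bag. Its minimum over all tree decompositions is the \emph{tree-independence number} $\tin(G)$. The parameter was introduced by Yolov~\cite{Yolov} and, independently, by Dallard, Milani\v{c}, and \v{S}torgel~\cite{DMS}. The graphs with $\tin(G)\le1$ are the chordal graphs.

The main algorithmic theorem of~\cite{DMS} concerns an $n$-vertex graph given with a tree decomposition $\TT=(T,\{X_t\}_{t\in V(T)})$ of independence number at most $k$. It solves \MWIS{} in time $\OO(n^{k+1}|V(T)|)$, which is $\OO(n^{k+2})$ when $T$ has $\OO(n)$ nodes. A reduction then gives an algorithm for \MWIP{}, where one selects pairwise disjoint and non-adjacent members of a given family of connected subgraphs.

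If no decomposition is supplied, the usual approach is to compute one. Deciding whether $\tin(G)\le k$ is \textsf{NP}-complete for every $k\ge4$, but Dallard, Fomin, Golovach, Korhonen, and Milani\v{c}~\cite{DFGKM} find a decomposition of independence number at most $8k$ in time $2^{\OO(k^2)}n^{\OO(k)}$. The dynamic program that follows takes time $n^{8k+\OO(1)}$.

\subsection{Our results}

Weights are nonnegative integers, and all running times omit a factor polynomial in their bit length. We write $\|\TT\|=|V(T)|+\sum_t|X_t|$.

Let $\omega(a,b,c)$ be the exponent of multiplying an $n^a\times n^b$ matrix by an $n^b\times n^c$ matrix, let $\omega=\omega(1,1,1)$, and put
\[
\beta_k=\omega(1,1,k-1).
\]
We have $\beta_2<2.372$ and $\beta_3<3.251$~\cite{VXXZ}. The difference $\beta_k-k$ is nonnegative and nonincreasing, and it tends to $0$~\cite{LR}. If $\omega=2$, then $\beta_k=k$ for all $k\ge2$.

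\begin{theorem}\label{thm:fast}
For every $k\ge2$ and $\varepsilon>0$, \MWIS{} is solvable in time $\OO(n^{\beta_k+\varepsilon}+\|\TT\|)$ on $n$-vertex graphs given with a tree decomposition $\TT$ of independence number at most $k$.
\end{theorem}

This exponent is close to best possible.

\begin{theorem}\label{thm:lower}
Consider $n$-vertex graphs given with a tree decomposition that has $\OO(n)$ nodes and independence number at most $k$.
\begin{enumerate}[label=(\alph*)]
\item If $k\ge3$ and $\varepsilon>0$, then the independence number of these graphs cannot be computed in time $\OO(n^{k-\varepsilon})$, unless the Strong Exponential Time Hypothesis fails.
\item If $k,c\ge2$ and \MWIS{} on these graphs, with weights at most $n$, is solvable in time $\OO(n^c)$, then a clique of size $k+1$ in an arbitrary $n$-vertex graph can be detected in time $\OO(n^c)$.
\end{enumerate}
\end{theorem}

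The best exponents known to us for detecting triangles and $4$-cliques are exactly $\beta_2$ and $\beta_3$~\cite{IR,EG}. Thus Theorem~\ref{thm:fast} matches part~(b) for $k\in\{2,3\}$, and it matches part~(a) up to an additive term that vanishes as $k$ grows.

Our second result drops the decomposition from the input.

\begin{theorem}\label{thm:free}
Given an integer $k\ge1$ and a weighted $n$-vertex graph $G$ with $\tin(G)\le k$, a maximum-weight independent set of $G$ can be found
\begin{enumerate}[label=(\alph*)]
\item deterministically in time $n^{3.38k+\OO(1)}$, and
\item with probability at least $2/3$ in time $n^{2.69k+\OO(1)}$.
\end{enumerate}
The constants hidden in $\OO(1)$ do not depend on $k$.
\end{theorem}

We do not reach the natural target $n^{k+\OO(1)}$ in this setting; see Section~\ref{sec:open}.

Our third result enlarges the class of graphs. The definition is in the spirit of the refined tree decompositions of~\cite{DMS}.

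\begin{definition}\label{def:perfect}
A tree decomposition $(T,\{X_t\})$ of $G$ is \emph{$k$-perfect} if every bag $X_t$ has a subset $U_t$ such that $\alpha(G[U_t])\le k$, the graph $G[X_t\setminus U_t]$ is perfect, and $(X_s\cap X_t)\setminus U_t$ is a clique (possibly empty) for every neighbor $s$ of $t$.
\end{definition}

Every decomposition of independence number at most $k$ is $k$-perfect: take $U_t=X_t$. A graph also has a $k$-perfect decomposition if it arises from a perfect graph by adding a vertex set of independence number at most $k$ with arbitrary attachments. Below, $\STAB(G)$ is the convex hull of the indicator vectors of independent sets, and $\Las_r(G)$ is its level-$r$ Lasserre relaxation, defined in Section~\ref{sec:lasserre}.

\begin{theorem}\label{thm:lasserre}
Let $G$ be an $n$-vertex graph and let $k\ge1$.
\begin{enumerate}[label=(\alph*)]
\item If $\tin(G)\le k$, then $\Las_k(G)=\STAB(G)$.
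\item If $G$ has a $k$-perfect tree decomposition, then $\Las_{k+1}(G)=\STAB(G)$.
\item Given only $G$, its weights, and $k$, one can in time $n^{\OO(k)}$ either find a maximum-weight independent set or correctly report that $G$ has no $k$-perfect tree decomposition.
\end{enumerate}
\end{theorem}

For $k=1$, part~(a) is equivalent to the perfection of chordal graphs. The consequences for packings are in Section~\ref{sec:packing}.

\subsection{Overview of our methodology}

All three algorithms rest on one observation. If $G[X]$ has independence number at most $k$, then every function of $I\cap X$, where $I$ ranges over independent sets, is a polynomial of degree at most $k$ in the indicator vector of $I$.

For Theorem~\ref{thm:fast} we store the coefficients of these polynomials instead of their values. The costly updates then become matrix products.

For Theorem~\ref{thm:free} we keep a pool of independent sets that is a maximum-weight basis with respect to the monomials of degree at most $k$. Such a basis retains a best set for every trace on every bag, although the algorithm never sees a bag. Recombining pairs from the pool makes a potential function decrease geometrically.

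For Theorem~\ref{thm:lasserre} we use that the indicator of a trace is its own square. A Lasserre solution therefore induces a genuine probability distribution on each bag.

\subsection{Relation to previous work}

The theorem of~\cite{DMS} has been extended to other problems~\cite{Lima,LPR} and to more general width parameters~\cite{Yolov,BKR,NR}. Those papers do not aim at the constant in the exponent, and the parameters in~\cite{Yolov,BKR} are unbounded on perfect graphs.

Several of our tools are classical.
\begin{itemize}
\item The elimination in Section~\ref{sec:fast} is the basic algorithm of pseudo-Boolean optimization~\cite{CHJ}, restricted to independent sets. For $k=1$ it is Frank's algorithm for chordal graphs~\cite{Frank}.
\item The reduction for Theorem~\ref{thm:lower}(a) splits the variables into groups as in~\cite{PW}.
\item Pruning solutions by an optimal basis is the rank-based approach of Bodlaender, Cygan, Kratsch, and Nederlof~\cite{BCKN}, who apply it along a known decomposition. Recombining two independent sets by bipartite optimization comes from genetic algorithms~\cite{AOT}. The sampling step is that of Karger, Klein, and Tarjan~\cite{KKT}.
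\item Lift-and-project hierarchies are known to be exact at a level bounded in terms of the treewidth~\cite{BO,WJ} or the independence number~\cite{Laurent}. Theorem~\ref{thm:lasserre} uses the same gluing argument as~\cite{WJ}. Definition~\ref{def:perfect} resembles the bipartite tree decompositions of~\cite{JMST}, where the exceptional sets have bounded size.
\end{itemize}

\subsection{Organization of the paper}

Section~\ref{sec:prelim} fixes notation. Sections~\ref{sec:fast}--\ref{sec:lasserre} prove Theorems~\ref{thm:fast}, \ref{thm:lower}, \ref{thm:free}, and~\ref{thm:lasserre}, in this order. Section~\ref{sec:packing} treats packings, and Section~\ref{sec:open} lists open questions.

\section{Preliminaries}\label{sec:prelim}

Throughout, $G=(V,E)$ has $n\ge1$ vertices and weight function $w$. We write $\alpha(X)$ for $\alpha(G[X])$, $N(v)$ for the neighborhood of $v$, and $S+v$ for $S\cup\{v\}$. The expression $[P]$ equals $1$ if $P$ holds and $0$ otherwise. Let $\II$ be the family of independent sets of $G$, and let $\II_k$ consist of those of size at most $k$. Then $|\II_k|\le n^k+1$.

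A \emph{tree decomposition} $(T,\{X_t\}_{t\in V(T)})$ assigns a bag $X_t\subseteq V$ to each node of a tree $T$. Each edge of $G$ must lie in a bag, and for each vertex $v$ the nodes whose bags contain $v$ must form a nonempty subtree $T_v$.

For $S\in\II$, define $x_S\colon\II\to\{0,1\}$ by $x_S(I)=[S\subseteq I]$, and write $x_v=x_{\{v\}}$.

\begin{lemma}\label{lem:mobius}
Every $f\colon\II\to\mathbb R$ has a unique expansion $f=\sum_{S\in\II}\hat f(S)x_S$, given by
\[
\hat f(S)=\sum_{R\subseteq S}(-1)^{|S\setminus R|}f(R).
\]
If $f(I)$ depends only on $I\cap X$, then $\hat f(S)=0$ unless $S\subseteq X$.
\end{lemma}

\begin{proof}
The first statement is M\"obius inversion on the down-closed family $\II$. If $v\in S\setminus X$, then the terms for $R$ and $R+v$ cancel for every $R\subseteq S\setminus\{v\}$.
\end{proof}

The \emph{degree} of $f$ is the largest size of a set $S$ with $\hat f(S)\ne0$. Since $x_Sx_{S'}$ is either $x_{S\cup S'}$ or $0$, we have $\deg(fg)\le\deg f+\deg g$. For an independent set $S\subseteq X$, let
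\[
e_{X,S}(I)=[I\cap X=S].
\]
By Lemma~\ref{lem:mobius}, the function $e_{X,S}$ has integer coefficients and degree at most $\alpha(X)$.

The function $\omega(a,b,c)$ is symmetric and convex~\cite{LR}. Hence
\begin{equation}\label{eq:convex}
\omega(j,1,k-j)\le\beta_k\qquad(1\le j\le k-1).
\end{equation}
The numerical bounds quoted above hold over every field.

\section{Weighted independent sets along a decomposition}\label{sec:fast}

Fix $k\ge2$ and a tree decomposition $\TT$ of independence number at most $k$. By adding isolated vertices of weight zero, each in a bag of its own, we may assume that $n$ is a power of two.

Root $T$, and let $t(v)$ be the node of $T_v$ closest to the root. Number the vertices $1,\dots,n$ by nonincreasing depth of $t(v)$, and put
\[
B_v=\{u\in X_{t(v)}:u>v\},\qquad P_v=B_v\cap N(v),\qquad D_v=B_v\setminus N(v).
\]
These sets can be computed in time $\OO(n^2+\|\TT\|)$.

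\begin{lemma}\label{lem:order}
For every vertex $v$, the following hold.
\begin{enumerate}[label=(\roman*)]
\item Every neighbor $u>v$ of $v$ lies in $P_v$.
\item If $v,v'\in B_u$ and $v'>v$, then $v'\in B_v$.
\item $\alpha(D_v)\le k-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $v'>v$ and that $T_v$ and $T_{v'}$ share a node $s$. Both $t(v)$ and $t(v')$ are ancestors of $s$, and $t(v)$ is at least as deep as $t(v')$. So $t(v)$ lies on the path from $s$ to $t(v')$, and $v'\in B_v$. This proves (i) and (ii). For (iii), adding $v$ to an independent subset of $D_v$ gives an independent subset of $X_{t(v)}$.
\end{proof}

For $1\le v\le n+1$ and an independent set $Y\subseteq\{v,\dots,n\}$, let
\[
\Phi_v(Y)=\max\{w(I\setminus Y):I\in\II,\ I\cap\{v,\dots,n\}=Y\}.
\]
Then $\Phi_1=0$, and $\Phi_{n+1}(\emptyset)$ is the optimum. For an independent set $Y\subseteq\{v+1,\dots,n\}$, we have $\Phi_{v+1}(Y)=\Phi_v(Y)+h_v(Y)$, where
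\[
h_v(Y)=\begin{cases}
0&\text{if }Y\cap N(v)\ne\emptyset,\\
\max\{0,\ w(v)+\Phi_v(Y+v)-\Phi_v(Y)\}&\text{otherwise.}
\end{cases}
\]
Extend $h_v$ to $\II$ by ignoring the vertices $1,\dots,v$. Then $\Phi_v(Y)=\sum_{u<v}h_u(Y)$.

For nonempty $S\in\II$, and for independent $Y\subseteq D_v$, define
\begin{equation}\label{eq:cg}
c(S)=\sum_{u<\min S}\hat h_u(S),\qquad
g_v(Y)=\max\Big\{0,\ w(v)+\sum_{S\subseteq Y}c(S+v)\Big\}.
\end{equation}
Define $\hat g_v(S)$ by the formula of Lemma~\ref{lem:mobius} if $S$ is an independent subset of $D_v$, and let $\hat g_v(S)=0$ for all other sets $S$.

\begin{lemma}\label{lem:coeff}
For every vertex $v$ and all $I,S\in\II$,
\begin{align}
h_v(I)&=[I\cap P_v=\emptyset]\cdot g_v(I\cap D_v),\label{eq:h}\\
\hat h_v(S)&=(-1)^{|S\cap P_v|}\,\hat g_v(S\setminus P_v).\label{eq:hhat}
\end{align}
\end{lemma}

\begin{proof}
We use induction on $v$. Let $Y\subseteq\{v+1,\dots,n\}$ be independent. By Lemma~\ref{lem:order}(i), $Y$ contains a neighbor of $v$ exactly when it meets $P_v$. If it does not, then
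\[
\Phi_v(Y+v)-\Phi_v(Y)=\sum_{u<v}\sum_{S\subseteq Y}\hat h_u(S+v)=\sum_{S\subseteq Y}c(S+v).
\]
By induction, $\hat h_u(S+v)\ne0$ implies $S+v\subseteq B_u$. Lemma~\ref{lem:order}(ii) then gives $S\subseteq B_v$, and so $S\subseteq D_v$. This proves~\eqref{eq:h}.

If $S\not\subseteq B_v$, both sides of~\eqref{eq:hhat} are zero. If $S\subseteq B_v$, only the subsets of $S\setminus P_v$ contribute to the sum defining $\hat h_v(S)$, which gives~\eqref{eq:hhat}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fast}]
We perform steps $v=1,\dots,n$. Step $v$ computes and stores the tables $g_v$ and $\hat g_v$, which have $\OO(n^{k-1})$ entries by Lemma~\ref{lem:order}(iii). For this it needs the values $c(S)$ with $\min S=v$ and $|S|\le k$.

There are $\OO(n^{k-2})$ such sets of size less than $k$, and for each of them \eqref{eq:cg} and~\eqref{eq:hhat} give $c(S)$ in $\OO(n)$ operations. So the steps take $\OO(n^k)$ operations in total, provided that $c(S)$ is available before step $\min S$ for every independent set $S$ of size $k$.

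Let $S=\{s_1<\dots<s_k\}$ be such a set. Since $S\not\subseteq D_u$, equation~\eqref{eq:hhat} can be written as
\begin{equation}\label{eq:split}
\hat h_u(S)=\sum_{\emptyset\ne K\subseteq\{1,\dots,k\}}(-1)^{|K|}\prod_{i\in K}[s_i\in P_u]\cdot\hat g_u(\{s_i:i\notin K\}).
\end{equation}
Indeed, only $K=\{i:s_i\in P_u\}$ can contribute. For each $K$, the summand is a function of $u$ and $j$ of the coordinates $s_i$, times a function of $u$ and the other $k-j$ coordinates, with $1\le j\le k-1$. If $|K|<k$, split the coordinates into $K$ and its complement. If $|K|=k$, split off $s_1$.

We keep a running total for each $c(S)$ and schedule the steps recursively, starting from the interval $\{1,\dots,n\}$. An interval consisting of one vertex $v$ is processed by performing step $v$. An interval with halves $U_1$ and $U_2$ of size $m$ is processed as follows.
\begin{enumerate}
\item Process $U_1$.
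\item For every independent $k$-set $S$ with $\min S\in U_2$, add $\sum_{u\in U_1}\hat h_u(S)$ to the total for $c(S)$.
\item Process $U_2$.
\end{enumerate}
Each $u<\min S$ contributes exactly once, after step $u$ and before step $\min S$.

For the second item, split $V$ into $n/m$ blocks of size $m$. Fix $K$ and choose a block for each of $s_2,\dots,s_k$, while $s_1$ ranges over $U_2$. Summing the term for $K$ in~\eqref{eq:split} over $u\in U_1$, for all these tuples at once, is the product of an $m^j\times m$ matrix and an $m\times m^{k-j}$ matrix. We ignore the entries of tuples that are not increasing or not independent.

By~\eqref{eq:convex}, one product takes $\OO(m^{\beta_k+\varepsilon/2})$ operations. There are $(n/m)^{k-1}$ choices of blocks and at most $n/m$ intervals of this size. Since $\beta_k\ge k$, one level of the recursion takes
\[
\OO\big((n/m)^k\,m^{\beta_k+\varepsilon/2}\big)=\OO(n^{\beta_k+\varepsilon/2})
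\]
operations. There are $\log_2n$ levels. We have $0\le g_v\le w(v)$, because $\Phi_v(Y+v)\le\Phi_v(Y)$. So all numbers involved have $\OO(\log(n+w(V)))$ bits, and the claimed bound follows.

To obtain an optimal set, start with $Y=\emptyset$, and for $v=n,\dots,1$ add $v$ to $Y$ if $h_v(Y)>0$. After $v$ has been considered, $w(Y)+\Phi_v(Y)$ still equals the optimum.
\end{proof}

\section{Lower bounds}\label{sec:lower}

The Strong Exponential Time Hypothesis~\cite{IP} states that for every $\delta>0$ there is a $d$ such that $d$-\textsc{Sat} on $\nu$ variables cannot be solved in time $\OO(2^{(1-\delta)\nu})$.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
(a) We may assume $\varepsilon\le1$. Take a $d$-CNF formula with $\nu$ variables and $\mu=\nu^{\OO(d)}$ clauses, and split the variables into $k$ groups of size at most $\lceil\nu/k\rceil$. Let $Q_i$ be a clique whose vertices are the assignments of group $i$. For each clause $C$, add a clique $\{v_{C,1},\dots,v_{C,k}\}$. Join $v_{C,i}$ to the set $Q_i^C$ of assignments in $Q_i$ that do not satisfy $C$.

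The graph is partitioned into $k+\mu$ cliques. An independent set meets all of them exactly when it selects an assignment of each group and, for each clause, a group whose assignment satisfies that clause. So the independence number is $k+\mu$ if and only if the formula is satisfiable.

Take a star with central bag $Q_1\cup\dots\cup Q_k$ and with one leaf bag $\bigcup_i(Q_i^C+v_{C,i})$ for each clause $C$. This is a tree decomposition in which every bag is a union of $k$ cliques. The instance has $n=\OO(2^{\nu/k})$ vertices and is built in time $\OO(n^2)$. An $\OO(n^{k-\varepsilon})$-time algorithm would thus solve $d$-\textsc{Sat} in time $\OO(2^{(1-\varepsilon/k)\nu})$ for every $d$.

(b) Let $H$ be an $n$-vertex graph. Take $k+1$ copies $Q_1,\dots,Q_k,P$ of $V(H)$. Make each $Q_i$ a clique and leave $P$ independent. Join two vertices in different copies if they represent equal or non-adjacent vertices of $H$. Give weight $1$ to the vertices of $P$ and weight $n+1$ to all others.

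An independent set has weight greater than $k(n+1)$ exactly when it meets all $k+1$ copies. Such a set exists if and only if $H$ has a clique of size $k+1$. The star with central bag $Q_1\cup\dots\cup Q_k$ and leaf bags $N(p)+p$, for $p\in P$, is a tree decomposition of independence number at most $k$.
\end{proof}

\section{Weighted independent sets without a decomposition}\label{sec:free}

\subsection{The algorithm}

For $F\in\II$, let $\phi(F)=(x_S(F))_{S\in\II_k}$. We view it as a vector over $\mathbb F_2$ of length $q=|\II_k|$.

Order a family of independent sets by nonincreasing weight, breaking ties in a fixed way. Its \emph{greedy basis} consists of the sets $F$ for which $\phi(F)$ is not in the span of the vectors of the earlier sets. It has at most $q$ members.

\begin{lemma}\label{lem:basis}
Let $\BB$ be the greedy basis of a family $\mathcal F\subseteq\II$, and let $\alpha(X)\le k$. For every $F\in\mathcal F$ there is an $F'\in\BB$ with $F'\cap X=F\cap X$ and $w(F')\ge w(F)$.
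\end{lemma}

\begin{proof}
The vector $\phi(F)$ is a sum of vectors $\phi(F')$ with $F'\in\BB$ and $w(F')\ge w(F)$. The function $e_{X,F\cap X}$ has integer coefficients and degree at most $k$, so modulo $2$ it is a linear function of $\phi$. It takes the value $1$ at $F$, and hence at one of these sets $F'$.
\end{proof}

The \emph{variants} of $F\in\II$ are $F$ itself and the independent sets $F\setminus\{v\}$ and $(F\setminus N(v))+v$, for $v\in V$.

For $F,F'\in\II$, the graph $G[F\cup F']$ is bipartite, and the vertices of $F\cap F'$ are isolated in it. A \emph{merge} of $F$ and $F'$ is a maximum-weight independent set of this graph that contains $F\cap F'$. One can be computed in polynomial time by a minimum cut computation.

The algorithm starts with the pool $\BB=\II_k$ and performs
\[
R=\big\lceil n^4\ln\big(n^2w(V)+1\big)\big\rceil
\]
rounds, each consisting of two steps.
\begin{enumerate}
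\item For every $F\in\BB$ and every variant $F'$ of a member of $\BB$, compute a merge of $F$ and $F'$.
\item Replace $\BB$ by the greedy basis of the family formed by $\BB$ and these merges.
\end{enumerate}
It then returns a heaviest member of the pool.

\subsection{Correctness}

\begin{lemma}\label{lem:correct}
If $\tin(G)\le k$, the algorithm returns a maximum-weight independent set.
\end{lemma}

\begin{proof}
Take a tree decomposition of independence number at most $k$. By contracting tree edges whose bags are comparable, we may assume that it has at most $n$ nodes. Replace each tree edge $st$ by a path along which the vertices of $X_s\setminus X_t$ are removed one at a time, and then those of $X_t\setminus X_s$ are added one at a time. The resulting decomposition $(T,\{X_t\})$ has at most $n^2$ nodes and independence number at most $k$, and adjacent bags differ in at most one vertex.

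Fix a maximum-weight independent set $I$. For each node $t$, let $F_t$ be a heaviest member of the current pool with $F_t\cap X_t=I\cap X_t$. Put
\[
\Delta_t=w(I)-w(F_t),\qquad \Delta=\sum_{t}\Delta_t.
\]
The set $I\cap X_t$ belongs to the initial pool. By Lemma~\ref{lem:basis}, $F_t$ therefore always exists, and the nonnegative integer $\Delta_t$ never increases. Initially $\Delta\le n^2w(V)$. We show that every round multiplies $\Delta$ by at most $1-n^{-4}$. After $R$ rounds we then have $\Delta<1$, so $\Delta=0$ and the pool contains an optimal set.

Suppose that $\Delta>0$ at the start of a round. Root $T$ at a node $r$ with $\Delta_r\ge\Delta/n^2$. For a node $s$, let $V_s$ be the union of the bags in the subtree rooted at $s$, and let $Z_s=V_s\setminus X_s$. If $s$ has parent $t$, put
\[
A_s=V_s\setminus X_t,\qquad \gamma_s=w(F_s\cap A_s)-w(F_t\cap A_s).
\]
The set $A_s$ is the disjoint union of $Z_s$ and $X_s\setminus X_t$. The sets $A_s$, over the children $s$ of $t$, partition $Z_t$. The sets $X_s\setminus X_t$, over all non-root nodes $s$, partition $V\setminus X_r=Z_r$. Since $F_s$ agrees with $I$ on $X_s$, we get
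\begin{align*}
\sum_{s\ne r}\gamma_s
&=\sum_{s\ne r}w(F_s\cap Z_s)+w(I\setminus X_r)-\sum_{t}w(F_t\cap Z_t)\\
&=w(I\setminus X_r)-w(F_r\setminus X_r)=\Delta_r.
\end{align*}
Hence some node $s$, with parent $t$, has $\gamma_s\ge\Delta/n^4$.

We claim that $F_s$ has a variant $F'$ with
\[
F'\cap A_s=F_s\cap A_s\qquad\text{and}\qquad F'\cap X_t=I\cap X_t.
\]
If $X_t\subseteq X_s$, take $F'=F_s$. Otherwise $X_t=X_s+v$ for a vertex $v\notin V_s$, and $v$ has no neighbor in $A_s$. If $v\notin I$, take $F'=F_s\setminus\{v\}$. If $v\in I$, then $v$ has no neighbor in $F_s\cap X_s=I\cap X_s$ either, and we take $F'=(F_s\setminus N(v))+v$.

Every edge leaving $A_s$ ends in $X_t$, where $F'$ and $F_t$ agree. So $(F'\cap A_s)\cup(F_t\setminus A_s)$ is an independent subset of $F'\cup F_t$, and its weight is $w(F_t)+\gamma_s$. The merge of $F_t$ and $F'$ is at least as heavy. It contains $F'\cap F_t$ and is contained in $F'\cup F_t$, so it meets $X_t$ exactly in $I\cap X_t$. By Lemma~\ref{lem:basis}, the round decreases $\Delta_t$ by at least $\gamma_s\ge\Delta/n^4$.
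\end{proof}

\subsection{Running time}

Let $\theta=2.372>\omega$. The greedy basis of $M$ ordered vectors in $\mathbb F_2^q$ can be computed deterministically in time $\OO((M+q)q^{\theta-1})$, up to logarithmic factors~\cite{BCKN}. The special form of our vectors allows a faster randomized method.

\begin{lemma}\label{lem:fastbasis}
Let $d=|\II_{\lceil k/2\rceil}|$ and $\delta>0$. The greedy basis of $M$ independent sets can be computed with error probability at most $\delta$ in expected time
\[
\big(Md^{\theta-1}+qd^{\theta}+q^{\theta}\big)\cdot\big(n+\log(M/\delta)\big)^{\OO(1)}.
\]
\end{lemma}

\begin{proof}
We repeatedly shrink the family $\mathcal F$. Once $|\mathcal F|\le8q$, we finish with the deterministic method. Until then, an iteration proceeds as follows.

Sample each member independently with probability $p=4q/|\mathcal F|$, and compute the greedy basis $F_1,\dots,F_b$ of the sample. Extend $\phi(F_1),\dots,\phi(F_b)$ to a basis of $\mathbb F_2^q$ and compute the dual basis $\lambda_1,\dots,\lambda_q$. Choose independent random bits $\rho_1,\dots,\rho_q$, and compute
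\[
\Lambda_i=\sum_{j>i}\rho_j\lambda_j\qquad(0\le i\le b).
\]
This takes expected time $\OO(q^\theta)$, up to a factor polynomial in $n$. The functional $\Lambda_i$ is uniformly distributed among those that vanish on $\phi(F_1),\dots,\phi(F_i)$.

For each $F\in\mathcal F$, evaluate $\Lambda_i(\phi(F))$, where $i$ is the number of sets among $F_1,\dots,F_b$ that precede $F$. Do this for $\tau$ independent choices of the bits, and delete $F$ if all $\tau$ values are zero.

\emph{Number of iterations.} Call $F$ \emph{new} if $\phi(F)$ is outside the span of the sampled sets that precede it. Only new sets survive. Whether $F$ is new is determined before $F$ itself is sampled, and each sampled new set increases the rank. So the expected number of new sets is at most $q/p=|\mathcal F|/4$. Each iteration thus halves $\mathcal F$ with probability at least $1/2$, and the expected number of iterations is $\OO(\log M)$.

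\emph{Error probability.} A member of the true greedy basis is always new, so an iteration deletes it with probability $2^{-\tau}$. If no such member is deleted, the output is correct. Hence $\tau=\OO(\log(qM/\delta))$ suffices.

\emph{Cost of the evaluations.} Let $u(F)=(x_S(F))_{S\in\II_{\lceil k/2\rceil}}$. Every set in $\II_k$ is a union of two sets in $\II_{\lceil k/2\rceil}$. Therefore $\Lambda_i(\phi(F))=u(F)^{\top}C_i\,u(F)$ for a $d\times d$ matrix $C_i$ that can be read off from $\Lambda_i$. One product of $d\times d$ matrices evaluates this form on $d$ sets. If $m_i$ sets use $\Lambda_i$, the total cost is
\[
\sum_{i=0}^b\OO\big((m_i/d+1)d^\theta\big)=\OO(Md^{\theta-1}+qd^\theta).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
The algorithm is correct by Lemma~\ref{lem:correct}. The number $R$ of rounds is polynomial in $n$ and the bit length of the weights. The pool has at most $q\le n^k+1$ members, so each round handles $M\le q+(2n+1)q^2$ sets.

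With the deterministic method, a round takes time $n^{(\theta+1)k+\OO(1)}$, and $\theta+1<3.38$. This proves (a).

For (b), apply Lemma~\ref{lem:fastbasis} with $\delta=1/(6R)$. As $d\le n^{(k+1)/2}+1$, a round takes expected time $n^{(\theta+3)k/2+\OO(1)}$, and $(\theta+3)/2<2.69$. We stop the algorithm if it exceeds six times the bound on its expected running time. The total failure probability is then at most $1/3$.
\end{proof}

\section{The Lasserre relaxation and perfect bags}\label{sec:lasserre}

A \emph{level-$r$ pseudo-expectation} for $G$ is a linear functional $\LL$ on the functions $\II\to\mathbb R$ of degree at most $2r$ such that $\LL(1)=1$ and $\LL(p^2)\ge0$ whenever $\deg p\le r$. The level-$r$ Lasserre relaxation~\cite{Lasserre,Laurent} is
\[
\Las_r(G)=\{(\LL(x_v))_{v\in V}:\LL\text{ is a level-$r$ pseudo-expectation}\}.
\]
It contains $\STAB(G)$. The set $\Las_1(G)$ is the theta body of $G$, and we use the theorem of Gr\"otschel, Lov\'asz, and Schrijver~\cite{GLS} that $\Las_1(H)=\STAB(H)$ for every perfect graph $H$.

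\begin{lemma}\label{lem:local}
Let $\LL$ be a level-$r$ pseudo-expectation, and let $\alpha(X)\le r$. Then $\pi_X(S)=\LL(e_{X,S})$ defines a probability distribution on the independent subsets $S$ of $X$. For $Y\subseteq X$, the marginal of $\pi_X$ on $Y$ is $\pi_Y$.
\end{lemma}

\begin{proof}
The function $e_{X,S}$ has degree at most $r$ and equals its own square, so $\pi_X(S)\ge0$. The rest follows by applying $\LL$ to the identities $\sum_Se_{X,S}=1$ and $e_{Y,S'}=\sum_{S:S\cap Y=S'}e_{X,S}$.
\end{proof}

\begin{lemma}\label{lem:glue}
Let $(T,\{X_t\})$ be a tree decomposition of $G$. For each $t$, let $\mu_t$ be a probability distribution on the independent subsets of $X_t$. Suppose that $\mu_s$ and $\mu_t$ have the same marginal on $X_s\cap X_t$ for every edge $st$ of $T$. Then there is a random independent set $I$ of $G$ such that $I\cap X_t$ has distribution $\mu_t$ for every $t$.
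\end{lemma}

\begin{proof}
Root $T$ and sample the trace on the root bag. For each node $s$ with parent $t$, in top-down order, sample the trace on $X_s$ from $\mu_s$ conditioned on the trace already chosen on $X_s\cap X_t$. The vertices of $X_s\setminus X_t$ occur in no earlier bag, so the choices are consistent. By induction each trace has the required distribution. Every edge of $G$ lies in a bag, so the union of the traces is independent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lasserre}]
(a) Let $\LL$ have level $k$, and take a decomposition of independence number at most $k$. By Lemma~\ref{lem:local}, the distributions $\mu_t=\pi_{X_t}$ satisfy the hypothesis of Lemma~\ref{lem:glue}. The resulting random independent set contains each vertex $v$ with probability $\LL(x_v)$. Hence $(\LL(x_v))_v\in\STAB(G)$.

(b) Let $\LL$ have level $k+1$, and take a $k$-perfect decomposition. Fix a node $t$, and write $U=U_t$, $P=X_t\setminus U$, and $e_S=e_{U,S}$.

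For an independent set $S\subseteq U$ with $\LL(e_S)>0$, define
\[
\LL_S(p)=\LL(e_Sp)/\LL(e_S)
\]
for functions $p$ of degree at most $2$ that depend only on the trace on $P$. If $\deg p\le1$, then $e_Sp^2=(e_Sp)^2$ and $\deg(e_Sp)\le k+1$. So $\LL_S$ is a level-$1$ pseudo-expectation for the perfect graph $G[P]$. There is thus a distribution $\nu_S$ on the independent subsets of $P$ in which each $v\in P$ occurs with probability $\LL_S(x_v)$. If $v$ has a neighbor in $S$, this probability is zero, since $e_Sx_v=0$.

Let $\mu_t$ be the distribution of $S\cup S'$, where $S$ is drawn from $\pi_U$ and then $S'$ from $\nu_S$. It is supported on independent subsets of $X_t$.

We claim that for every clique $K\subseteq P$, the marginal of $\mu_t$ on $U\cup K$ is $\pi_{U\cup K}$. The latter is defined because $\alpha(U\cup K)\le k+1$. Both distributions have marginal $\pi_U$ on $U$, and an independent set contains at most one vertex of $K$. So it suffices to compare the probabilities of a trace $S+v$ with $S\subseteq U$ and $v\in K$. Under $\pi_{U\cup K}$ this probability is $\LL(e_Sx_v)$. If $\LL(e_S)>0$, then under $\mu_t$ it is $\LL(e_S)\LL_S(x_v)=\LL(e_Sx_v)$. If $\LL(e_S)=0$, both probabilities are zero. This proves the claim.

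For a neighbor $s$ of $t$, apply the claim with $K=(X_s\cap X_t)\setminus U$. It shows that the marginal of $\mu_t$ on $X_s\cap X_t$ is $\pi_{X_s\cap X_t}$. By symmetry the same holds for $\mu_s$, so Lemma~\ref{lem:glue} applies. The claim with $|K|\le1$ shows that each vertex $v$ occurs with probability $\LL(x_v)$. Hence $(\LL(x_v))_v\in\STAB(G)$.

(c) Let $V=\{1,\dots,n\}$, $r=k+1$, and $w'(v)=2^nw(v)+2^{v-1}$. A set that is optimal for $w'$ is optimal for $w$, and the last $n$ binary digits of $w'(I)$ determine $I$.

Maximizing $w'$ over $\Las_r(G)$ is a semidefinite program of size $n^{\OO(k)}$. Its variables are the numbers $\LL(x_S)$, and it requires the matrix $(\LL(x_Sx_{S'}))_{S,S'\in\II_r}$ to be positive semidefinite. The diagonal entries of this matrix lie in $[0,1]$, because $x_S$ and $1-x_S$ are their own squares. So all variables lie in $[-1,1]$.

The uniform distribution on $\II_r$ gives a positive definite matrix, since a function of degree at most $r$ is determined by its values on $\II_r$. This rational point has encoding length $n^{\OO(k)}$, so the feasible region contains a ball around it whose radius has encoding length $n^{\OO(k)}$. The ellipsoid method~\cite{GLS} therefore computes the optimum $z^*$ within $1/4$ in time $n^{\OO(k)}$.

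Round the result to the nearest integer $z$, and let $I$ be the set encoded by the last $n$ digits of $z$. If $I$ is independent and $w'(I)=z$, return $I$. It is optimal, since every independent set has integer $w'$-weight at most $z^*<z+1$. Otherwise, report that $G$ has no $k$-perfect decomposition. This is correct: by~(b), such a decomposition would make $z^*=z$ the $w'$-weight of an independent set.
\end{proof}

\begin{remark}
The level must grow linearly with $k$. The line graph of $K_{2k+1}$ has independence number $k$, and hence tree-independence number at most $k$. Grigoriev's lower bound for the parity principle~\cite{Grigoriev} gives it a pseudo-expectation of level $\Omega(k)$ with $\sum_v\LL(x_v)=k+\frac12$.
\end{remark}

\section{Weighted independent packings}\label{sec:packing}

Let $\HH=\{H_j\}_{j\in J}$ be a weighted family of nonempty connected subgraphs of $G$. The graph $G(\HH)$ has vertex set $J$, and two indices are adjacent if their subgraphs share a vertex or are joined by an edge. \MWIP{} is \MWIS{} in $G(\HH)$.

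We use two results of~\cite[Section~6]{DMS}. First, $\tin(G(\HH))\le\tin(G)$. Second, given a tree decomposition of $G$ on a tree $T$, one can compute $G(\HH)$ and a tree decomposition of it on $T$, of no larger independence number, in time
\[
t_0=\OO\big(|J|\cdot((|J|+|V(T)|)\,n+|E|)\big).
\]
Applying Theorems~\ref{thm:fast}, \ref{thm:free}, and~\ref{thm:lasserre} to $G(\HH)$ gives the following.

\begin{corollary}
Let $k\ge2$ and $\varepsilon>0$, and suppose that $\tin(G)\le k$.
\begin{enumerate}[label=(\alph*)]
\item Given a tree decomposition of $G$ with independence number at most $k$, \MWIP{} is solvable in time $\OO(t_0+|J|^{\beta_k+\varepsilon})$.
\item Without a decomposition, it is solvable deterministically in time $|J|^{3.38k}(n+|J|)^{\OO(1)}$, and with probability at least $2/3$ in time $|J|^{2.69k}(n+|J|)^{\OO(1)}$.
\item The convex hull of the indicator vectors of independent packings equals $\Las_k(G(\HH))$.
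\end{enumerate}
\end{corollary}

Part~(a) replaces the term $|J|^{k+1}|V(T)|$ in~\cite[Theorem~7.2]{DMS}. The lower bounds of Theorem~\ref{thm:lower} apply here too, since $\HH$ may consist of the single vertices of $G$.

\section{Open questions}\label{sec:open}

The main gap we leave is between the exponent $2.69k$ of Theorem~\ref{thm:free} and the lower bound $k$. Our algorithm merges all pairs from a pool of up to about $n^k$ sets, so faster linear algebra alone cannot bring its exponent below $2k$.

\begin{question}
Can \MWIS{} be solved in time $f(k)\,n^{k+\OO(1)}$ on graphs of tree-independence number at most $k$ when no decomposition is given?
\end{question}

With a decomposition, the remaining gap is $\beta_k-k$.

\begin{question}
Is there a $k$ for which the running time in Theorem~\ref{thm:fast} can be improved to $n^{k+o(1)}$ without progress on matrix multiplication?
\end{question}

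Finally, we have determined the required Lasserre level only up to a constant factor.

\begin{question}
For every $k\ge2$, is there a graph $G$ with $\tin(G)\le k$ and $\Las_{k-1}(G)\ne\STAB(G)$?
\end{question}

\end{document}
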